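\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}
\def\E{{\mathcal E}}
\def\R{{\mathcal R}}
\def\cH{{\mathcal H}}
\def\hA{\widehat{A}}
\def\hB{\widehat{B}}

\theoremstyle{plain}
\newtheorem*{introdeff}{Definition}
\newtheorem{thmalpha}{Theorem}
\newtheorem{coralpha}[thmalpha]{Corollary}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{termnot}[thm]{Terminology/Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand\Pico{\operatorname{Pic^0}}
\newcommand\Alb{\operatorname{Alb}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\dv{\operatorname{div}}
\newcommand\ev{\mathrm{ev}}
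\newcommand\id{\mathrm{id}}

\begin{document}

\title[The bicanonical map of primitive varieties]{On the bicanonical map of primitive varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barja, Lahoz, Naranjo and Pareschi proved that a primitive variety of Albanese general type has non-birational bicanonical map exactly when it is birational to the theta-divisor of an indecomposable principally polarized abelian variety. We give a short proof. The main implication is deduced from one exact sequence, which describes the morphisms from the Fourier-Mukai transform of the canonical sheaf to line bundles. It needs no vanishing theorem, and the cohomological characterization of theta-divisors, an ingredient of the original proof, becomes a by-product.
\end{abstract}

\maketitle

\setlength{\parskip}{.06 in}

\section{Introduction}

The tricanonical map of a variety of general type and maximal Albanese dimension is birational, by work of Chen-Hacon \cite{ch} completed by Jiang-Lahoz-Tirabassi \cite{jlt}. For the bicanonical map there are exceptions, beginning with curves of genus $2$. Every variety fibered by exceptions is again an exception, so one first looks at varieties without irregular fibrations. It is convenient to work with a slightly larger class, defined by means of the loci
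$$V^i(\omega_X)=\{\alpha\in\Pico X\mid H^i(X,\omega_X\otimes\alpha)\neq0\}.$$

\begin{introdeff}[{\cite[Def. 1.24]{catanese}, \cite{blnp}}]
An irregular variety $X$ is primitive if $V^i(\omega_X)$ is a finite set for every $i>0$.
\end{introdeff}

The purpose of this paper is to simplify the proof of the following result. For surfaces it goes back to Catanese, Ciliberto and Mendes Lopes \cite{ccm}.

\begin{thmalpha}[Barja-Lahoz-Naranjo-Pareschi {\cite{blnp}}]\label{A}
Let $X$ be a primitive smooth complex projective variety, of general type and of maximal Albanese dimension, with $\dim X<q(X)$. Then the following conditions are equivalent:\\
(a) the bicanonical map of $X$ is not birational onto its image;\\
(b) $X$ is birational to a theta-divisor of an indecomposable principally polarized abelian variety.
\end{thmalpha}

The substance of the theorem is $(a)\Rightarrow(b)$, which is proved in \cite{blnp} in three stages. First, continuous global generation in the sense of Pareschi-Popa \cite{pp} shows that the systems $|\omega_X\otimes\alpha|$ have a fixed divisor which moves with $\alpha$. Next, this divisor is used to decompose $\Pico X$ and to describe the Poincar\'e bundle; together with the duality theory of generic vanishing sheaves, this gives $\chi(\omega_X)=1$. Finally one applies a cohomological characterization of theta-divisors, extending a theorem of Hacon-Pardini \cite{hp}. Lahoz \cite{lahoz} carried the first two stages over to non-primitive varieties. The implication is also reproved, in the setting of the birationality criterion of \cite{blnp}, in Zhang's preprint \cite[\S4]{zhang1}, of which we have seen only excerpts.

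Our argument replaces these stages by a single computation. Let $a:X\to A$ be the Albanese map, $Y$ its image, and $\E$ the sheaf on $\Pico X$ with general fiber $H^0(\omega_X\otimes\alpha)$. Each $b\in A$ defines a line bundle $\cP_b$ on $\Pico X$. In \S2 we deduce from Mukai's equivalence an exact sequence for $\Hom(\E,\cP_b)$, which shows in particular that
$$\dim\Hom(\E,\cP_b)\le 1\qquad\text{for } b\notin Y.$$
Evaluation at a point $x\in X$ is a morphism $\ev_x:\E\to\cP_{a(x)}$. In \S3 we see that, under condition $(a)$, it vanishes along a divisor $D_x\ne0$ for general $x$. The new step, in \S4, is to \emph{replace $D_x$ by a translate}. This turns $\ev_x$ into a morphism $\E\to\cP_b$ with $b\notin Y$. The uniqueness of that morphism shows that $D_x$ is alone in its linear system and that $a$ has degree one, and then that $Y$ is a theta-divisor.

Apart from Mukai's theorem, this proof of $(a)\Rightarrow(b)$ uses only textbook material: base change, Serre duality, generic smoothness and line bundles on abelian varieties. It does not use the theorems of Green-Lazarsfeld, Koll\'ar or Grauert-Riemenschneider, the theory of $GV$ and $M$-regular sheaves, or a decomposition of $\Pico X$. It never computes $\chi(\omega_X)$. In fact it gives the characterization of theta-divisors at no extra cost.

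\begin{coralpha}[{\cite[Prop. 3.1]{blnp}; see also \cite{hp,lp}}]\label{B}
If $X$ is primitive, $\dim X<q(X)$ and $\chi(\omega_X)=1$, then the Albanese map of $X$ is birational onto a theta-divisor.
\end{coralpha}

Several ingredients come from earlier work. The divisors $D_x$ appear in \cite[\S5]{blnp}, as does the idea of forcing $\dim X=q(X)-1$ through the $\Ext$'s of a sheaf of finite length. Theorem \ref{criterion} below is essentially the case we need of the birationality criterion of \cite[\S4]{blnp}. Our proof of it compares the paracanonical divisors through two points, as Zhang does in \cite[\S2.4]{zhang2}. The lemma in the Appendix is \cite[Prop. 6.1]{blnp} for the Albanese map. All of these are proved here.

We work over $\CC$, and $X$ is always smooth, connected and projective. We write $\CC(b)$ for the skyscraper sheaf at a point $b$, and $\tau_t$ for translation by a point $t$ of an abelian variety. Morphisms of complexes are taken in the bounded derived category of coherent sheaves.

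\section{Fourier-Mukai transform of the canonical sheaf}

\subsection{The transform and the Albanese image}

\begin{termnot}\label{not}
Let $B$ be an abelian variety, $\hB=\Pico B$, and $\cP$ the normalized Poincar\'e bundle on $B\times\hB$. Put $\cP_b=\cP_{|\{b\}\times\hB}$, so that $b\mapsto\cP_b$ is an isomorphism $B\cong\Pico\hB$. We denote by $p_1,p_2$ the projections of a product. Mukai's theorem \cite[Thm. 2.2]{mukai} states that
$$R\Phi=Rp_{2*}(p_1^*(\,\cdot\,)\otimes\cP):\ {\bf D}^b(B)\to{\bf D}^b(\hB)$$
is an equivalence. It sends $\CC(b)$ to $\cP_b$.

Let $d=\dim X$. For a morphism $h:X\to B$ we set
$$\K_h=R\Phi(Rh_*\omega_X)\cong Rp_{2*}\bigl(p_1^*\omega_X\otimes(h\times\id)^*\cP\bigr).$$
The cohomology sheaf $\cH^i(\K_h)$ vanishes unless $0\le i\le d$. By base change it is supported in $\{\beta\in\hB\mid h^*\beta\in V^i(\omega_X)\}$. Truncation gives an exact triangle
\begin{equation}\label{triangle}
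\E_h\to\K_h\to\T_h\to\E_h[1],
\end{equation}
where $\E_h=\cH^0(\K_h)$, and the cohomology sheaves of $\T_h$ are the $\cH^i(\K_h)$ with $i>0$.
\end{termnot}

If $R^ih_*\omega_X=0$ for all $i>j$, Mukai's theorem gives
\begin{equation}\label{parseval}
\Hom(\K_h,\cP_b[-j])\cong\Hom(Rh_*\omega_X,\CC(b)[-j])\cong\Hom(R^jh_*\omega_X,\CC(b)).
\end{equation}
For the rest of the paper we assume only the following.

\begin{hyp}\label{hyp}
The variety $X$ is primitive and $d<q:=q(X)$.
\end{hyp}

We write $a:X\to A$ for the Albanese map and $Y=a(X)\subsetneq A$ for its image. We identify $\hA$ with $\Pico X$ and denote its origin by $\hat0$.

\begin{lem}\label{tori}
(a) $R^ia_*\omega_X=0$ for $i>0$, and $\dim Y=d$.\\
(b) If $C\subseteq A$ is an abelian subvariety such that $Y+C=Y$, then $C=0$.
\end{lem}

\begin{proof}
Let $C$ be any abelian subvariety with $Y+C=Y$, and let $h:X\to B=A/C$ be the induced morphism. It is not surjective, since $Y\neq A$. As $h^*:\hB\to\Pico X$ is injective, $\T_h$ has finite support.

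Let $j$ be the largest integer with $R^jh_*\omega_X\ne0$, and suppose that $j>0$. There are no negative $\Ext$'s between sheaves, so (\ref{triangle}) and (\ref{parseval}) give
$$\Hom(R^jh_*\omega_X,\CC(b))\cong\Hom(\T_h,\cP_b[-j])\qquad\text{for all }b\in B.$$
The dimension of the right side is independent of $b$, because $\cP_b$ is trivial near the support of $\T_h$. The left side is non-zero for some $b$ and is zero for $b\notin h(X)$. This contradiction shows that $R^ih_*\omega_X=0$ for all $i>0$.

If a general fiber $G$ of $X\to h(X)$ has dimension $e$, then $R^eh_*\omega_X\neq 0$, since its general fiber along $h(X)$ is $H^e(G,\omega_G)\neq0$. Hence $e=0$, that is, $\dim Y-\dim C=d$. Since $\dim Y\le d$, this proves (b). The case $C=0$ gives (a).
\end{proof}

\subsection{Morphisms to line bundles}
From now on we write $\E,\K,\T$ for $\E_a,\K_a,\T_a$, and we put $P=(a\times\id)^*\cP$ and $\R=\cH^{q-1}(\K)$. We have $\R=0$ if $d<q-1$, and $\R\cong\CC(\hat0)$ if $d=q-1$, by Lemma \ref{top} of the Appendix.

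\begin{prop}\label{key}
For every line bundle $N$ on $\hA$ there is an exact sequence, functorial in $N$,
$$0\to\Hom(\K,N)\to\Hom(\E,N)\xrightarrow{\ \delta\ }\Ext^q(\R,N).$$
For $N=\cP_b$ the first term is $\Hom(a_*\omega_X,\CC(b))$.
\end{prop}

\begin{proof}
If $M$ is a sheaf of finite length on the smooth $q$-fold $\hA$, then $\Ext^i(M,N)=0$ for $i\neq q$. This applies to the cohomology sheaves of $\T$, so the spectral sequence for $\Ext$ degenerates and gives
$$\Hom(\T,N[k])\cong\Ext^q(\cH^{q-k}(\T),N).$$
This group is zero for $k=0$, because $d<q$, and it is $\Ext^q(\R,N)$ for $k=1$. Now apply $\Hom(\,\cdot\,,N)$ to (\ref{triangle}). The last assertion follows from (\ref{parseval}) and Lemma \ref{tori}(a).
\end{proof}

Let $x\in X$, and trivialize the fiber of $\omega_X$ at $x$. Evaluation at $x$ is then a morphism $a_*\omega_X\to\CC(a(x))$. We denote its image under the first map of Proposition \ref{key} by
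$$\ev_x:\E\to\cP_{a(x)}.$$
It is the restriction to $\{x\}\times\hA$ of the natural map $p_2^*\E\to p_1^*\omega_X\otimes P$. Outside the finite set $\bigcup_{i>0}V^i(\omega_X)$, the sheaf $\E$ is locally free of rank $\chi(\omega_X)$, its fiber at $\alpha$ is $H^0(\omega_X\otimes\alpha)$, and $\ev_x$ sends a section to its value at $x$.

\begin{cor}\label{hom}
(a) $\delta(\ev_x)=0$ for every $x\in X$.\\
(b) If $a$ is finite over a neighborhood of $b\in Y$, then the morphisms $\ev_x$, for $x\in a^{-1}(b)$, are linearly independent over $\CC$. In particular they are non-zero.\\
(c) If $b\notin Y$, then $\delta$ is injective on $\Hom(\E,\cP_b)$. Hence this space has dimension at most one, and it vanishes unless $Y$ is a divisor.
\end{cor}

\begin{proof}
Everything is read off from Proposition \ref{key}. Part (a) holds by exactness. In (b) the map $a_*\omega_X\to\bigoplus_{x\in a^{-1}(b)}\CC(b)$ is surjective, so its components are linearly independent. In (c) we have $\Hom(a_*\omega_X,\CC(b))=0$, while $\Ext^q(\R,\cP_b)$ has dimension one if $d=q-1$ and is zero otherwise.
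\end{proof}

\section{Birationality criterion}

\begin{termnot}\label{div}
Let $u:\E\to N$ be a non-zero morphism to a line bundle. We denote by $\dv(u)$ the largest effective divisor $D$ such that $u(\E)\subseteq N(-D)$. Let $r$ be a non-zero rational section of a line bundle $M$. Regularity of a section of $N\otimes M$ can be checked in codimension one. Hence $ru$ is a morphism $\E\to N\otimes M$ if and only if $\dv(r)+\dv(u)\ge0$, and in that case
\begin{equation}\label{additive}
\dv(ru)=\dv(r)+\dv(u).
\end{equation}
We then say that $u$ and $ru$ are \emph{proportional}. Two non-zero morphisms from $\E$ to line bundles are proportional exactly when they have the same kernel on the general fiber of $\E$. When $\ev_x\ne0$ we put
$$D_x=\dv(\ev_x).$$
\end{termnot}

For general $x$ these divisors form a family. Indeed, the map $p_2^*\E\to p_1^*\omega_X\otimes P$ is non-zero by Corollary \ref{hom}(b). So there is an effective divisor $\mathcal D$ on $X\times\hA$ such that this map has values in $(p_1^*\omega_X\otimes P)(-\mathcal D)$ and surjects onto it outside a closed set $Z$ of codimension at least two. For general $x$, the slice $\{x\}\times\hA$ is not contained in $\mathcal D$ and meets $Z$ in codimension at least two. Then $D_x$ is the restriction of $\mathcal D$ to the slice.

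Since $\dim Y=d$, we can therefore fix a dense open set $Y_0\subseteq Y$ such that \emph{$a$ is finite over $Y_0$, and the divisors $D_x$, for $x\in X_0:=a^{-1}(Y_0)$, are algebraically equivalent}. Being effective, they are either all zero or all non-zero.

\begin{thm}\label{criterion}
If the bicanonical map of $X$ is not birational, or if $\chi(\omega_X)=1$, then $D_x\neq0$ for all $x\in X_0$.
\end{thm}

\begin{proof}
We first find distinct points $x,y\in X_0$ such that $\ev_x$ and $\ev_y$ are proportional. If $\chi(\omega_X)=1$, then $\E$ has rank one and any two points will do.

Suppose that the bicanonical map is not birational. Note that $|\omega_X^2|$ is not empty, since $\omega_X\otimes\alpha$ and $\omega_X\otimes\alpha^{-1}$ have non-zero sections for general $\alpha$, by Corollary \ref{hom}(b). Choose distinct $x,y\in X_0$, outside its base locus, with the same bicanonical image. For general $\alpha$, both $\ev_x$ and $\ev_y$ are non-zero at $\alpha$, and there is $\sigma'\in H^0(\omega_X\otimes\alpha^{-1})$ with $\sigma'(y)\ne0$. If $\sigma\in H^0(\omega_X\otimes\alpha)$ vanishes at $x$, then the bicanonical form $\sigma\sigma'$ vanishes at $x$, hence at $y$, and so $\sigma(y)=0$. Thus $\ev_x$ and $\ev_y$ have the same kernel at $\alpha$.

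In both cases $\ev_y=r\,\ev_x$ for a rational section $r$ of $\cP_{a(y)-a(x)}$. If $D_x=D_y=0$, then $r$ has neither zeros nor poles, by (\ref{additive}). Hence $a(x)=a(y)$ and $r$ is a constant, which contradicts Corollary \ref{hom}(b).
\end{proof}

\section{Proof of the Theorem}

\noindent $(b)\Rightarrow(a)$ We recall the usual argument, as in \cite[\S5]{blnp}. The theta-divisor $\Theta$ of an indecomposable principally polarized abelian variety $B$ is irreducible, and we may take it symmetric. An irreducible theta-divisor is normal \cite[Thm. 1]{el}. By birational invariance we may assume that $X$ is a resolution of $\Theta$ which is an isomorphism over the smooth locus $\Theta_{\rm reg}$. Adjunction and normality give
$$H^0(X,\omega_X^2)\subseteq H^0(\Theta_{\rm reg},\OO_\Theta(2\Theta))=H^0(\Theta,\OO_\Theta(2\Theta)).$$
Since $H^1(B,\OO_B(\Theta))=0$, these sections lift to sections of $\OO_B(2\Theta)$, all of which are even. So the bicanonical map is invariant under the non-trivial involution $-1$ of $\Theta$, and it is not birational.

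In view of Theorem \ref{criterion}, both the implication $(a)\Rightarrow(b)$ and Corollary \ref{B} follow from the next statement, whose proof occupies the remainder of the section.

\begin{prop}\label{theta}
Assume that $D_x\neq0$ for $x\in X_0$. Then $a:X\to Y$ is birational, and $Y$ is the theta-divisor of an indecomposable principal polarization on $A$.
\end{prop}

\subsection{Translating the evaluation maps}
We write the group law of $\hA$ additively. Let $\varphi:\hA\to A$ be the homomorphism defined by
$$\OO_{\hA}(\tau_t^*D_x-D_x)\cong\cP_{\varphi(t)}.$$
It depends only on the algebraic equivalence class of $D_x$, so it is the same for all $x\in X_0$. It is non-zero, because a non-zero effective divisor is not algebraically trivial (see \cite[\S8]{mumford}). Let $C=\varphi(\hA)\neq 0$. By Lemma \ref{tori}(b), the closed set $\{b\in Y\mid b+C\subseteq Y\}$ is not all of $Y$, and we shrink $Y_0$ so as to avoid it. Then, for every $x\in X_0$, the image $a(x)+C$ of the morphism
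$$\psi_x:\hA\to A,\qquad t\mapsto a(x)+\varphi(t),$$
is not contained in $Y$.

\begin{lem}\label{translate}
Let $x\in X_0$, and let $t\in\hA$ be such that $b=\psi_x(t)\notin Y$. Then $\Hom(\E,\cP_b)$ is spanned by a morphism $u_b$ proportional to $\ev_x$, with $\dv(u_b)=\tau_t^*D_x$. Moreover $Y$ is a divisor and $h^0(\OO_{\hA}(D_x))=1$.
\end{lem}

\begin{proof}
Given $D'\in|\tau_t^*D_x|$, choose a rational section $r$ of $\cP_{\varphi(t)}$ with divisor $D'-D_x$. By (\ref{additive}), $r\,\ev_x$ is a non-zero morphism $\E\to\cP_b$ with divisor $D'$. By Corollary \ref{hom}(c), $Y$ is a divisor and this morphism is unique up to a scalar. In particular there is only one possible $D'$.
\end{proof}

\begin{lem}\label{origin}
For every $x\in X_0$ the divisor $D_x$ passes through $\hat0$.
\end{lem}

\begin{proof}
Factor $\ev_x$ as
$$\E\xrightarrow{\ e\ }N:=\cP_{a(x)}(-D_x)\xrightarrow{\ \iota\ }\cP_{a(x)},$$
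and take $u_b=r\,\ev_x$ as in Lemma \ref{translate}. Then $u_b=(r\iota)\circ e$, where $r\iota:N\to\cP_b$ is regular, since its divisor is $\tau_t^*D_x$.

Suppose that $\hat0\notin D_x$. Then $\iota$ is an isomorphism near the support of $\R$, so it induces an isomorphism on $\Ext^q(\R,\,\cdot\,)$. By functoriality of $\delta$, the equality $\delta(\ev_x)=0$ gives $\delta(e)=0$, and therefore $\delta(u_b)=0$. This contradicts Corollary \ref{hom}(c).
\end{proof}

\begin{lem}\label{compare}
The morphism $a:X\to Y$ is birational, and $\psi_x^{-1}(Y_0)\subseteq D_x$ for every $x\in X_0$.
\end{lem}

\begin{proof}
Let $t\in\psi_x^{-1}(Y_0)$, and let $y\in X_0$ be any point with $a(y)=\psi_x(t)$. Choose $s\in\hA$ such that the point $b=\psi_y(s)=\psi_x(s+t)$ is not in $Y$. We apply Lemma \ref{translate} to both $x$ and $y$. It shows that $\ev_x$ and $\ev_y$ are proportional to the same morphism $u_b$, and that $\tau_s^*D_y=\dv(u_b)=\tau_{s+t}^*D_x$. Hence
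$$D_y=\tau_t^*D_x.$$
As $\hat0\in D_y$ by Lemma \ref{origin}, we get $t\in D_x$.

If $a(y)=a(x)$ we can take $t=0$. Then $\ev_y=r\,\ev_x$ for a rational function $r$ with divisor $D_y-D_x=0$. So $r$ is constant, and $y=x$ by Corollary \ref{hom}(b). Thus $a$ is injective on $X_0$.
\end{proof}

\subsection{Conclusion of the proof}
It remains to see that the divisor $Y$ defines a principal polarization.

\begin{proof}[Proof of Proposition \ref{theta}]
Let $x\in X_0$ be general. The divisor cut by $Y$ on $a(x)+C$ is a general fiber of the projection of $Y$ onto its image in $A/C$. Hence it is reduced, by generic smoothness, and each of its components meets $Y_0$, by a dimension count. Since $\psi_x:\hA\to a(x)+C$ is smooth, the divisor $\psi_x^*Y$ is reduced and $\psi_x^{-1}(Y_0)$ is dense in it. Lemma \ref{compare} gives $\psi_x^*Y\le D_x$. So, by Lemma \ref{translate},
\begin{equation}\label{one}
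h^0(\hA,\psi_x^*\OO_A(Y))=1.
\end{equation}
As $\psi_x(\hat0)=a(x)\in Y$, it follows that every section of $\psi_x^*\OO_A(Y)$ vanishes at $\hat0$.

We claim that $C=A$. Let $C'$ be the identity component of the kernel of the homomorphism
$$A\to\Pico C,\qquad z\mapsto\OO_A(\tau_z^*Y-Y)_{|C}.$$
Then $\dim C'\ge q-\dim C$. For $z\in C'$, the translation invariant line bundle $\OO_A(\tau_z^*Y-Y)$ is trivial on every coset of $C$, so that $\psi_x^*\OO_A(\tau_z^*Y)\cong\psi_x^*\OO_A(Y)$. The pullback of the section defining $\tau_z^*Y$ must then vanish at $\hat0$, which means that $a(x)+z\in Y$. Thus $a(x)+C'\subseteq Y$ for general $x$, whence $Y+C'=Y$. By Lemma \ref{tori}(b) we have $C'=0$, and the claim follows.

Now $\psi_x$ is surjective, so (\ref{one}) gives $h^0(A,\OO_A(Y))=1$. By Lemma \ref{tori}(b), only finitely many translations preserve $Y$, and an effective divisor with this property is ample \cite[\S6, Application 1]{mumford}. Hence $Y$ is the theta-divisor of a principal polarization. This polarization is indecomposable because $Y$ is irreducible. Finally, $a:X\to Y$ is birational by Lemma \ref{compare}.
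\end{proof}

\section{Appendix: the top direct image}

We prove the fact used in \S2.2. The argument is a first-order version of the last part of the proof of \cite[Prop. 6.1]{blnp}, and it does not need Hypothesis \ref{hyp}.

\begin{lem}\label{top}
$\cH^d(\K)=R^dp_{2*}(p_1^*\omega_X\otimes P)\cong\CC(\hat0)$.
\end{lem}

\begin{proof}
The top direct image commutes with arbitrary base change. By Serre duality its fiber at $\alpha$ is $H^0(X,\alpha^{-1})^*$, which has dimension one for $\alpha=\hat0$ and is zero otherwise. By Nakayama's lemma, $\cH^d(\K)\cong\OO_S$ for a finite subscheme $S$ supported at $\hat0$.

If $S$ is not reduced, it contains a subscheme $S'$ of length two, given by a non-zero tangent vector $v\in T_{\hat0}\Pico X=H^1(X,\OO_X)$. The direct image $W$ on $X$ of $P_{|X\times S'}$ is the extension of $\OO_X$ by $\OO_X$ with class $v$. This extension does not split, so $h^0(W^\vee)=1$. But base change and Serre duality give
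$$2=\operatorname{length}(\cH^d(\K)\otimes\OO_{S'})=h^d(\omega_X\otimes W)=h^0(W^\vee),$$
a contradiction.
\end{proof}

\end{document}
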